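# The simple relative trace formula for arbitrary connected subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getz and Hahn established a simple relative trace formula for subgroups $H\le G\times G$ that are direct products of a reductive and a unipotent group. We extend it to every connected $H$ and every quasi-character $\chi$ with $\log|\chi|$ interior to the effective cone of $H$. For all other pairs $(H,\chi)$, absolute convergence of the spectral side fails. We also determine the finite volume subgroups for which their relative Weyl law holds at every level. It fails already for the principal $\mathrm{PGL}_2$ in $\mathrm{PGL}_3$.

## 1. Introduction

Let $G$ be a connected reductive group over a number field, and let
$$H\le G\times G$$
be any connected algebraic subgroup. By restriction of scalars we may take the ground field to be $\mathbb Q$, with adele ring $\mathbb A$. Let $Z$ be the largest split central torus of $G$, and put
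$$A_G=Z(\mathbb R)^+,\qquad A_{G,H}=H(\mathbb R)\cap(A_G\times A_G),\qquad \bar G=G/Z,\qquad \mathbf G=\bar G\times\bar G .$$
Write $[G]=A_GG(\mathbb Q)\backslash G(\mathbb A)$ and $[H]=A_{G,H}H(\mathbb Q)\backslash H(\mathbb A)$, and let $\bar H$ be the image of $H$ in $\mathbf G$. Fix a right Haar measure $dh$ and a quasi-character $\chi$ of $H(\mathbb A)$ trivial on $A_{G,H}H(\mathbb Q)$. We study the periods
$$\mathcal P_\chi(\phi)=\int_{[H]}\chi(h)\phi(h)\,dh$$
of cusp forms $\phi$ on $[G]\times[G]$.

Getz and Hahn [GH] proved a simple trace formula for these periods when $H$ is the direct product of a reductive and a unipotent group. They also pointed out that the periods can diverge for other $H$. We find the exact range of $(H,\chi)$ in which they converge absolutely, and we prove the formula throughout that range.

Let $\mathfrak a_H^*$ be the space of continuous homomorphisms $H(\mathbb A)\to\mathbb R$ trivial on $A_{G,H}H(\mathbb Q)$. A rational character $\mu$ of $H$ is **effective** if $H$ acts through $\mu$ on a line in some rational representation of $\mathbf G$. Let $\mathcal E_H\subseteq\mathfrak a_H^*$ be the convex cone spanned by the $\log|\mu|$ with $\mu$ effective. We call $(H,\chi)$ **admissible** if $\log|\chi|$ lies in the interior of $\mathcal E_H$.

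**Theorem 1.1.** *Let $f\in C_c^\infty(A_G\backslash G(\mathbb A))$, and assume that the convolution operator $R(f)$ on $L^2([G])$ has cuspidal image.*

1. *If $(H,\chi)$ is admissible and $f$ has elliptic support, then*
$$\sum_{\gamma}\tau(H_\gamma)\,\mathrm{RO}^\chi_\gamma(f)=\sum_\pi\mathrm{rtr}\,\pi(f).$$
2. *If $(H,\chi)$ is admissible and $f$ is cuspidal at some prime, then, whatever the support of $f$,*
$$\sum_{\mathfrak o}I^\chi_{\mathfrak o}(f)=\sum_\pi\mathrm{rtr}\,\pi(f),$$
*and the sum on the left is finite.*
3. *If $(H,\chi)$ is not admissible and $\pi(f)\neq0$, then the integral defining $\mathrm{rtr}\,\pi(f')$ fails to converge absolutely for some two-sided translate $f'$ of $f$.*

*All sums and integrals in (1) and (2) converge absolutely.*

Here $\pi$ runs over the cuspidal representations of $A_G\backslash G(\mathbb A)$, and the relative trace $\mathrm{rtr}$ is defined in §3. Elliptic support is defined in §2.3. The sum over relevant classes $\gamma$ is explained in §4.1, and the sum over coarse classes $\mathfrak o$ in §4.3.

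*Remarks.*

(1) If $\mathbf G/\bar H$ is quasi-affine, every $\chi$ is admissible. For unitary $\chi$ this condition is also necessary (Lemma 2.1). For parabolic $H$, admissibility is Godement's convergence condition for Eisenstein series.

(2) For the direct products of [GH] every $\chi$ is admissible, by [GH, Proposition 3.4] and part (3). Their support hypothesis, read modulo $Z$, implies ours (Lemma 2.3). So part (1) contains [GH, Theorem 1.1]. We do not claim that our support hypothesis is necessary.

Here are two families not covered by [GH]. First, let $H$ be the product of the connected centralizers of $X_1,X_2\in\mathrm{Lie}\,G$, for instance two Shalika subgroups. Then every $\chi$ is allowed, and $\gamma$ is elliptic in our sense when $\mathrm{Ad}(\gamma^{-1})X_1$ and $X_2$ lie in no common proper rational parabolic subalgebra. Second, let $H$ be any connected subgroup of the diagonal. Then $\gamma$ is elliptic when it lies in no proper rational parabolic subgroup. Taking for $H$ a parabolic subgroup of the diagonal gives a formula of the type studied by Jacquet and Zagier [JZ].

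The closest earlier result on the spectral side is due to Beuzart-Plessis [BP, Appendix A], who proved that cuspidal periods converge in the quasi-affine case. Sakellaridis [S] regularized geometric terms for reductive groups, and Zydor [Zy] regularized periods over reductive subgroups. Formulae for unrestricted test functions have been developed in particular cases, for example in [CL]. Our divergence argument uses the nondivergence theorem of Kleinbock and Margulis [KM]. It is close in spirit to the work of Weiss [W], Shah–Weiss [SW] and Zhang [Zh] on orbits of observable and epimorphic subgroups.

Our second result concerns the relative Weyl law. Let $G$ be split adjoint and let $K=K_\infty K^\infty$, with $K_\infty\le G(\mathbb R)$ maximal compact and $K^\infty\le G(\mathbb A^\infty)$ compact open. As in [GH], assume that every conjugate of $K^\infty$ meets $G(\mathbb Q)$ in a torsion-free group. Let $H_0=L\times U\le G$ be connected, with $L$ reductive and $U$ unipotent, and assume that $[H_0]=H_0(\mathbb Q)\backslash H_0(\mathbb A)$ has finite volume. Choose an orthonormal basis $\varphi_i$ of $L^2_{\rm cusp}([G])^K$ with Laplace eigenvalues $\lambda_i$, and set
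$$\mathcal N(X)=\sum_{\lambda_i\le X}\int_{[H_0]}|\varphi_i(h)|^2\,dh,\qquad d=\dim G(\mathbb R)/K_\infty .$$
For compact $[H_0]$, Getz and Hahn proved
$$\mathcal N(X)\sim\alpha(G)\,\mathrm{meas}([H_0])\,X^{d/2},\tag{1.1}$$
where $\alpha(G)$ is the Weyl constant. In the noncompact case they reduced (1.1) to the corresponding upper bound, which they left open.

Let $\mathfrak a_L^+$ be a closed positive chamber in the real Lie algebra of a maximal $\mathbb Q$-split torus of $L$. Let $2\rho_L$ be the sum of the positive roots of $L$, with multiplicity. For $y\in\mathfrak a_L^+$ let $y^+$ be its dominant $G$-conjugate. With $\Phi^+$ and $\Pi$ the positive and simple roots of $G$, put
$$E(y)=\sum_{\beta\in\Phi^+}\max(\beta(y^+)-1,0)-2\rho_L(y),\qquad \mathcal Q=\{y\in\mathfrak a_L^+:\alpha(y^+)\le1\text{ for all }\alpha\in\Pi\}.$$
Let $\kappa\ge0$ be the maximum of $E$ on $\mathcal Q$, and let $m$ be the dimension of the set where it is attained.

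**Theorem 1.2.** *One always has $\mathcal N(X)\ll X^{(d+\kappa)/2}(\log X)^m$ as $X\to\infty$.*

1. *If $E<0$ on $\mathcal Q\smallsetminus\{0\}$, then (1.1) holds.*
2. *Otherwise, suppose that $K^\infty$ lies in the principal congruence subgroup $K(p^2)$ for some prime $p>\dim G+1$. Then*
$$\mathcal N(X)\asymp X^{(d+\kappa)/2}(\log X)^m\quad\text{and}\quad\liminf_{X\to\infty}X^{-d/2}\mathcal N(X)>\alpha(G)\,\mathrm{meas}([H_0]).$$

Thus (1.1) holds at every level if and only if $E<0$ on $\mathcal Q\smallsetminus\{0\}$. We have not removed the level condition in (2).

For $\mathrm{SL}_2$ in a corner of $\mathrm{PGL}_n$, $n\ge3$, one finds $E=\max(2s-1,0)-2s$ on $0\le s\le1$, so the law holds. For the principal $\mathrm{PGL}_2$ in $G$, the set $\mathcal Q$ is the segment from $0$ to $\rho^\vee$, and $E(\rho^\vee)=\sum_{\beta}(\mathrm{ht}\,\beta-1)-1$. So the law fails unless $G$ is a power of $\mathrm{PGL}_2$. In $\mathrm{PGL}_n$, $n\geq 3$, at the levels in (2), this subgroup has
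$$\mathcal N(X)\asymp X^{(d+\binom n3-1)/2}.$$
The excess comes from large values of cusp forms high in the cusp, a phenomenon found for $\mathrm{GL}_n$ by Brumley and Templier [BT]; see also [BHMa].

Section 2 contains the definitions. The spectral side and Theorem 1.1(3) are treated in §3, and the geometric side and the rest of Theorem 1.1 in §4. Theorem 1.2 is proved in §5.

## 2. Preliminaries and notation

### 2.1. Haar measures and heights

We use adelic reduction theory [B] freely. Fix a Levi decomposition $H=U\rtimes L$. Let $A_L\supseteq A_{G,H}$ be the neutral component of the real points of the largest split central torus of $L$. Then $\mathfrak a_H^*$ is dual to $\mathrm{Lie}(A_L/A_{G,H})$. If $H(\mathbb A)^1$ is the common kernel of the absolute values of the rational characters, then
$$[H]=\big(H(\mathbb Q)\backslash H(\mathbb A)^1\big)\times A_L/A_{G,H},\qquad dh=dh^1\,da,\tag{2.1}$$
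and the first factor has finite volume.

Fix an embedding $\mathbf G\le\mathrm{SL}_n$. The maps
$$[G]\times[G]\to[\mathbf G]:=\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)\to\mathrm{SL}_n(\mathbb Q)\backslash\mathrm{SL}_n(\mathbb A)$$
are proper. Put $\|g\|=\prod_v\max_{i,j}(1,|g_{ij}|_v)$ and $\|g\|_{\mathbf G}=\inf_{\delta\in\mathbf G(\mathbb Q)}\|\delta g\|$. A function on $[G]\times[G]$ is **rapidly decreasing** if it is $O(\|\cdot\|_{\mathbf G}^{-N})$ for every $N$.

### 2.2. The effective cone

**Lemma 2.1.** *One has $\mathcal E_H=\mathfrak a_H^*$ if and only if $\mathbf G/\bar H$ is quasi-affine.*

*Proof.* If the quotient is quasi-affine, every representation of $\bar H$ embeds in one of $\mathbf G$ [BHM]. So all characters of $\bar H$ are effective, and they span $\mathfrak a_H^*$.

Conversely, by Chevalley's theorem $\bar H$ is the stabilizer of a line $\mathbb Qv$, on which it acts by some $\mu$. The effective characters form a semigroup in a lattice. Hence if $-\log|\mu|\in\mathcal E_H$, some $\mu^{-k}$ with $k\ge1$ is effective, say with eigenvector $v'$. Then $\bar H$ is the stabilizer of the vector $v^{\otimes k}\otimes v'$, whose orbit is quasi-affine. ∎

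### 2.3. Relative classes

The group $H$ acts on $G$ and on $\bar G$ by $(h_\ell,h_r)\cdot g=h_\ell gh_r^{-1}$. A **class** is an $H(\mathbb Q)$-orbit in $G(\mathbb Q)$, and $H_\gamma$ is the stabilizer of $\gamma$.

Let $J\le H$ be the connected normal subgroup generated by all $\mathbb Q$-split tori, and $\bar J$ its image in $\mathbf G$. The noncompact part of a Siegel set for $H$ lies in $J(\mathbb R)$. Hence there is a compact set $\Omega$ with
$$H(\mathbb A)=H(\mathbb Q)J(\mathbb A)\Omega.\tag{2.2}$$

Let $V$ be a rational representation of $\mathbf G$, and let $v\in V(\mathbb Q)$ be fixed by $J$. Let $\bar G$ act on $V$ diagonally, and put $v_g=(g^{-1},1)v$. Then
$$v_{j^{-1}\cdot g}=j_r^{-1}v_g\qquad(j\in J).\tag{2.3}$$
This turns the action of $J$ into an action of a reductive group, a device familiar from non-reductive invariant theory [DK].

**Definition 2.2.** An element $\gamma$ of $G(\mathbb Q)$ or $\bar G(\mathbb Q)$ is **$v$-elliptic** if at least one of the following holds.

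(a) There is no nontrivial rational cocharacter $\lambda$ of $\bar G$ for which $\lim_{z\to0}\lambda(z)v_\gamma$ exists.

(b) The stabilizer of $v$ in $\mathbf G$ is $\bar J$, the orbit $\bar Gv_\gamma$ is closed, and the connected stabilizer of $v_\gamma$ in $\bar G$ has no nontrivial rational character.

A function $f$ has **elliptic support** if, for some such $v$, every $\gamma\in G(\mathbb Q)$ whose $H(\mathbb A)$-orbit meets the support of $f$ is $v$-elliptic.

The two families in the introduction come from (a), with $v=(X_1,X_2)$ and $v=\mathrm{id}\in\mathrm{End}(\mathrm{Lie}\,G)$ respectively.

**Lemma 2.3.** *Suppose $H=H^r\times H^u$, with $H^r$ reductive and $H^u$ unipotent. There is a $v$ such that $\gamma\in\bar G(\mathbb Q)$ is $v$-elliptic whenever its $H^r$-orbit is closed and $\bar H_\gamma^\circ$ has no nontrivial rational character.*

*Proof.* The group $J$ is normal in $H^r$, hence reductive. Choose $v$ with closed $\mathbf G$-orbit and stabilizer $\bar J$. The $J$-orbits in $H^r\cdot\gamma$ are permuted transitively by $H^r$, so they are all closed. It follows that $\bar Gv_\gamma$ is closed. Its stabilizer is isomorphic to $\bar J_\gamma$.

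The group $R=(\bar H^r_\gamma)^\circ$ is reductive, and it is normal in $\bar H^\circ_\gamma$ with unipotent quotient. So it is a direct factor, and its center is anisotropic. The same then holds for its normal subgroup $\bar J^\circ_\gamma$. Thus (b) holds. ∎

*Remark.* Since $f$ is $A_G$-invariant, orbit conditions have to be imposed in $\bar G$. For example, let $G=\mathrm{GL}_2$ and $H=\{(\mathrm{diag}(z,1),\mathrm{diag}(z^2,z))\}$. The identity has closed orbit in $G$ and trivial stabilizer, but its orbital integral is not absolutely convergent if $f(1)\ne0$.

## 3. Relative traces

Let $\mathcal B(\pi)$ be an orthonormal basis of the $\pi$-isotypic part of $L^2_{\rm cusp}([G])$. Set
$$K_f(x,y)=\sum_{\gamma\in G(\mathbb Q)}f(x^{-1}\gamma y),\qquad K_{\pi(f)}(x,y)=\sum_{\varphi\in\mathcal B(\pi)}R(f)\varphi(x)\overline{\varphi(y)},$$
and $\mathrm{rtr}\,\pi(f)=\mathcal P_\chi(K_{\pi(f)})$.

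We use three facts from [GH, §3.2], none of which involves $H$. Each $K_{\pi(f)}$ is smooth. The sum $\sum_\pi|K_{\pi(f)}|$ is rapidly decreasing. If $R(f)$ has cuspidal image, then $K_f=\sum_\pi K_{\pi(f)}$ pointwise.

**Theorem 3.1.** *If $(H,\chi)$ is admissible and $R(f)$ has cuspidal image, then*
$$\mathcal P_\chi(K_f)=\sum_\pi\mathrm{rtr}\,\pi(f),$$
*with absolute convergence throughout. If $(H,\chi)$ is not admissible, the conclusion of Theorem 1.1(3) holds.*

### 3.1. Integrals of rapidly decreasing functions

**Proposition 3.2.** *The following are equivalent.*

(i) *$(H,\chi)$ is admissible.*

(ii) *$\int_{[H]}|\chi(h)|\,\|h\|_{\mathbf G}^{-N}dh<\infty$ for some $N$.*

(iii) *$\int_{[H]}|\chi(h)|\,\mathbf 1_C(h)\,dh<\infty$ for every compact $C\subset[\mathbf G]$.*

The proof uses the following special case of [KM, Theorem 5.2].

**Theorem 3.3** (Kleinbock–Margulis). *Fix $n$, a ball $\mathcal D\subset\mathbb R^b$, a degree bound and $c>0$. There is an $\varepsilon>0$ with the following property. Let $\Theta:\mathbb R^b\to\mathrm{SL}_n(\mathbb R)$ be a polynomial map within the degree bound. Suppose that $\sup_{x\in\mathcal D}|\Theta(x)w|\ge c$ for all $k$ and all nonzero $w\in\wedge^k\mathbb Z^n$. Then, for $x$ in a subset of $\mathcal D$ of at least half its measure, the lattice $\Theta(x)\mathbb Z^n$ has no nonzero vector shorter than $\varepsilon$.*

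*Proof of Proposition 3.2.* Assume (i). Let $\mu$ be effective, with eigenvector $v$. For $\delta\in\mathbf G(\mathbb Q)$ we have $\delta hv=\mu(h)\delta v$. Adelic heights of nonzero rational vectors are bounded below, and the height of $\delta hv$ is $O(\|\delta h\|^N)$ for some $N$. So $|\mu(h)|\ll\|h\|_{\mathbf G}^N$. A bound of this form therefore holds for $e^{\nu(h)}$ whenever $\nu\in\mathcal E_H$.

Choose a basis $e_i$ of $\mathfrak a_H^*$ with $\log|\chi|\pm e_i\in\mathcal E_H$. For large $N$,
$$|\chi(h)|\,\|h\|_{\mathbf G}^{-N}\ll\exp(-\max_i|e_i(h)|).$$
The right side is integrable by (2.1). This proves (ii), and (ii) clearly implies (iii).

Now assume that (i) fails. A separating hyperplane gives $Y\in\mathrm{Lie}\,A_L$, not in $\mathrm{Lie}\,A_{G,H}$, such that $a_s=\exp(sY)$ satisfies
$$|\chi(a_s)|\ge1,\qquad|\mu(a_s)|\le1\qquad(s\ge0,\ \mu\text{ effective}).\tag{3.1}$$
Let $\mathcal D$ be a ball about $0$ in $\mathrm{Lie}\,U(\mathbb R)$. We claim that $\Theta_s(x)=a_s^{-1}\exp(-x)$ satisfies the hypothesis of Theorem 3.3, uniformly in $s\ge0$.

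Each $A_L$-weight space of $(\wedge^k\mathbb Q^n)^U$ is $H$-stable, and its top exterior power affords an effective character. By (3.1), it follows that $|a_s^{-1}w'|\gg|w'|$ for all $U$-fixed $w'$.

Choose a rational basis $X_i$ of $\mathrm{Lie}\,U$ that preserves $\mathbb Z^n$. Given a nonzero $w\in\wedge^k\mathbb Z^n$, take a longest word with $w'=X_{i_1}\cdots X_{i_j}w\ne0$. Then $w'$ is integral and $U$-fixed. Only finitely many words act nontrivially on $\wedge^k\mathbb R^n$. Each of them is a linear combination of operators $\exp(-x)$ with $x\in\mathcal D$, since $\exp\mathcal D$ is Zariski dense in $U$. Therefore
$$\sup_{x\in\mathcal D}|\Theta_s(x)w|\gg|a_s^{-1}w'|\gg1,$$
which is the claim.

By Theorem 3.3 and Mahler's criterion, there are sets $\mathcal D_s\subseteq\mathcal D$ of at least half measure such that all $\exp(\mathcal D_s)a_s$ map into one compact subset of $[\mathbf G]$. Let $U_0\le U(\mathbb A^\infty)$ be compact open, and let $\Omega_L$ be a compact neighborhood of $1$ in $L(\mathbb A)$. Since $a_s$ commutes with both, the sets
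$$\exp(\mathcal D_s)\,a_s\,U_0\Omega_L=\exp(\mathcal D_s)\,U_0\Omega_L\,a_s$$
map into one compact set $C\subset[\mathbf G]$. Their images in $[H]$ have measure $\gg1$ by right invariance, and $|\chi|\gg1$ on them by (3.1). Some element of $\mathfrak a_H^*$ is nonzero on $Y$, so these images are disjoint when $s$ runs through the multiples of a large number. Hence (iii) fails. ∎

### 3.2. Proof of Theorem 3.1

The first assertion follows from Proposition 3.2(ii), the rapid decrease of $\sum_\pi|K_{\pi(f)}|$, and Fubini's theorem.

For the second, choose $C$ for which (iii) fails. Its preimage in $[G]\times[G]$ is compact. The function $K_{\pi(f)}$ is continuous and nonzero, so finitely many of its right translates have no common zero on this preimage. One of them is therefore not integrable against $|\chi|\,dh$. Finally, $K_{\pi(f)}(xg_1,yg_2)=K_{\pi(f')}(x,y)$ with $f'(g)=f(g_1^{-1}gg_2)$. ∎

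## 4. The geometric side

### 4.1. Relative orbital integrals

As in [GH], call $\gamma$ **relevant** if $\chi$ is trivial on $H_\gamma(\mathbb A)$. With $A=A_{G,H}\cap\mathrm{diag}(A_G)$ and compatible measures, put
$$\tau(H_\gamma)=\mathrm{meas}\big(AH_\gamma(\mathbb Q)\backslash H_\gamma(\mathbb A)\big),\qquad \mathrm{RO}_\gamma^\chi(f)=\int_{A_{G,H}H_\gamma(\mathbb A)\backslash H(\mathbb A)}\chi(h)f(h^{-1}\cdot\gamma)\,\dot dh.$$
Sums of these terms are taken over the relevant classes on whose $H(\mathbb A)$-orbit $f$ is not identically zero. The next lemma shows that no separate unimodularity assumption is needed.

**Lemma 4.1.** *Let $\Lambda=A_{G,H}H_\gamma(\mathbb Q)$, and suppose that $\chi(h)f(h^{-1}\cdot\gamma)$ is integrable on $\Lambda\backslash H(\mathbb A)$ and not identically zero. Then $\tau(H_\gamma)$ is finite and the invariant measure $\dot dh$ exists. The integral equals $\tau(H_\gamma)\mathrm{RO}^\chi_\gamma(f)$ if $\gamma$ is relevant, and vanishes otherwise.*

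*Proof.* The group $B=A_{G,H}H_\gamma(\mathbb A)$ is closed, and $f(h^{-1}\cdot\gamma)$ is left $B$-invariant. Integration in stages gives $\int_{\Lambda\backslash B}|\chi|\xi\,db<\infty$. Here $db$ is right invariant and $\xi$ is the ratio of the modular characters of $B$ and $H(\mathbb A)$, both of which are trivial on $\Lambda$.

Translating the variable shows that $|\chi|\xi=1$. So $\Lambda\backslash B=AH_\gamma(\mathbb Q)\backslash H_\gamma(\mathbb A)$ has finite volume. Every positive character of $B$ trivial on $\Lambda$ is then trivial, since otherwise its logarithm would push $db$ to a nonzero finite measure on $\mathbb R$ invariant under a nonzero translation.

In particular both modular characters are trivial on $B$, so $\dot dh$ exists. The inner integral $\int_{\Lambda\backslash B}\chi\,db$ is $\tau(H_\gamma)$ if $\gamma$ is relevant, and $0$ otherwise. ∎

### 4.2. The elliptic contribution

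Theorem 1.1(1) follows from Theorem 3.1 and the next theorem, applied to the set of $\gamma$ whose $H(\mathbb A)$-orbit meets the support of $f$.

**Theorem 4.2.** *Let $(H,\chi)$ be admissible, and let $\Sigma\subseteq G(\mathbb Q)$ be a union of classes consisting of $v$-elliptic elements. For every $f\in C_c^\infty(A_G\backslash G(\mathbb A))$,*
$$\int_{[H]}\chi(h)\sum_{\gamma\in\Sigma}f(h^{-1}\cdot\gamma)\,dh=\sum_{\gamma\in H(\mathbb Q)\backslash\Sigma}\tau(H_\gamma)\mathrm{RO}_\gamma^\chi(f),$$
*and the left side converges with $\chi$ and $f$ replaced by their absolute values.*

We need two standard facts. Let $O$ be a homogeneous variety under a connected linear algebraic group $J$, and let $C\subset O(\mathbb A)$ be compact.

**(F1)** For $\gamma\in O(\mathbb Q)$, the set of $j\in J(\mathbb A)$ with $j^{-1}\cdot\gamma\in C$ is compact modulo $J_\gamma(\mathbb A)$.

**(F2)** $O(\mathbb Q)\cap J(\mathbb A)\cdot C$ is a finite union of $J(\mathbb Q)$-orbits.

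Fact (F2) is proved in [GH, Lemmas 4.9 and 4.10 and the proof of Proposition 4.7], by an argument that does not use reductivity. For (F1), note that the local orbits are open and closed, and that $J(\mathbb Q_p)\cdot\gamma\cap O(\mathbb Z_p)=J(\mathbb Z_p)\cdot\gamma$ for almost all $p$. Indeed, the transporter from $\gamma$ to a point of the left side is smooth over $\mathbb Z_p$. Its finite étale scheme of components has a $\mathbb Q_p$-point, hence a $\mathbb Z_p$-point. Lang's theorem and Hensel's lemma give an integral point on that component.

*Proof of Theorem 4.2.* By unfolding and Lemma 4.1, only convergence has to be proved. Let $C\subset\bar G(\mathbb A)$ and $\bar\Sigma\subseteq\bar G(\mathbb Q)$ be the images of the support of $f$ and of $\Sigma$. Each coset of $Z(\mathbb Q)$ meets the support in boundedly many points. So it suffices to integrate
$$\Psi(h)=|\chi(h)|\sum_{\gamma\in\bar\Sigma}\mathbf 1_C(h^{-1}\cdot\gamma)$$
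over $[H]$.

By (2.2) we may write $h=j\omega$ with $j\in J(\mathbb A)$ and $\omega\in\Omega$. If $\gamma$ contributes to $\Psi(h)$, then $j^{-1}\cdot\gamma\in C':=\Omega\cdot C$. By (2.3),
$$j_r^{-1}v_\gamma\text{ lies in a fixed compact subset of }V(\mathbb A).\tag{4.1}$$

Suppose first that some contributing $\gamma$ satisfies (a). By reduction theory $j_r=\delta\exp(Y)c$, where $\delta\in\bar G(\mathbb Q)$, $c$ lies in a fixed compact set, and $Y$ is in the real Lie algebra of a fixed maximal split torus. Put $w=\delta^{-1}v_\gamma$. By (4.1), $w$ has bounded denominators, and each of its nonzero weight components satisfies
$$1\ll|w_\mu|\ll e^{\mu(Y)}.$$
By (a), the rational polyhedral cone on which all these $\mu$ are nonnegative is $\{0\}$. As there are only finitely many sets of weights, $Y$ is uniformly bounded. Since $j_\ell\in\gamma j_rC'^{-1}$, it follows that $h$ maps into a fixed compact subset of $[\mathbf G]$. On that set $\Psi\ll|\chi|$. Such $h$ therefore contribute a finite amount, by Proposition 3.2.

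For the remaining $h$, every contributing $\gamma$ satisfies (b). Integrating first along the normal subgroup $J(\mathbb A)$ bounds their contribution by a constant times
$$\int_{A_{G,H}J(\mathbb Q)\backslash J(\mathbb A)}|\chi(j)|\sum_{\gamma\in\bar G(\mathbb Q)\text{ satisfying (b)}}\mathbf 1_{C'}(j^{-1}\cdot\gamma)\,dj.\tag{4.2}$$
Finitely many $\bar G$-invariant polynomials separate the closed orbits in $V$. By (4.1) and the discreteness of $\mathbb Q$ in $\mathbb A$, they take finitely many values on the contributing $v_\gamma$. Because $\bar J$ is the stabilizer of $v$, the preimage of $\bar Gv_\gamma$ under $g\mapsto v_g$ is $J\cdot\gamma$. So the contributing $\gamma$ lie in finitely many closed geometric $J$-orbits. By (F2), they lie in finitely many $J(\mathbb Q)$-orbits.

Unfold (4.2) on one of these. By (F1), the integrand is supported on $J_\gamma(\mathbb A)$ times a compact set. By (b), $A_{G,H}J_\gamma(\mathbb Q)\backslash J_\gamma(\mathbb A)$ has finite volume [B, §5]. As in Lemma 4.1, $|\chi|$ and the modular characters are then trivial on $J_\gamma(\mathbb A)$. So each orbit contributes a finite amount. ∎

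*Remark.* For general $H$, closed orbits with finite stabilizers are not enough. Let $G=\mathrm{SL}_3$, $H=\{\mathrm{diag}(z,z,z^{-2})\}\times\mathrm{Stab}(e_1)$ and $\chi=1$. The $H$-orbits correspond to the orbits of the torus on nonzero vectors, so all are closed with finite stabilizer. But the primitive integer vectors $(x_1,x_2,0)$ give infinitely many classes whose adelic orbits meet one compact set. The geometric sum therefore diverges for suitable $f\ge0$.

### 4.3. Test functions with arbitrary support

We call $f$ **cuspidal at $p$** if $\int_{N(\mathbb Q_p)}f(xny)\,dn=0$ for all $x,y\in G(\mathbb A)$ and all unipotent radicals $N$ of proper rational parabolic subgroups. Unfolding the constant terms shows that $K_f$ is then cuspidal in each variable.

Two elements of $G(\mathbb Q)$ are in the same **coarse class** if all $H$-invariant regular functions on $\bar G$ agree on them. For a coarse class $\mathfrak o$ put
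$$I_{\mathfrak o}^\chi(f)=\int_{[H]}\chi(h)\Big(\sum_{\gamma\in\mathfrak o}f(h^{-1}\cdot\gamma)\Big)dh.$$
If $\mathfrak o$ consists of $v$-elliptic elements, Theorem 4.2 expresses this through orbital integrals.

*Proof of Theorem 1.1(2).* The ideal of $\mathbb Q[\bar G\times\bar G]$ generated by the $P\otimes1-1\otimes P$, with $P$ invariant, is finitely generated. So the coarse classes are the nonempty fibers of one map $\mathbf P=(P_1,\dots,P_k)$ with invariant components. The compact set $\mathbf P(\mathrm{supp}f)\subset\mathbb A^k$ contains finitely many rational points, so finitely many $\mathfrak o$ contribute.

For such an $\mathfrak o$, choose $\eta\in C_c^\infty(\mathbb R^k)$ equal to $1$ at $\mathbf P(\mathfrak o)$ and to $0$ at the other points of this finite set. The function $f_{\mathfrak o}(g)=f(g)\eta(\mathbf P(g_\infty))$ is still cuspidal at $p$, and
$$K_{f_{\mathfrak o}}(h)=\sum_{\gamma\in\mathfrak o}f(h^{-1}\cdot\gamma)\qquad(h\in H(\mathbb A)).$$
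Theorem 3.1, applied to $f_{\mathfrak o}$, shows that $I^\chi_{\mathfrak o}(f)$ is an absolutely convergent integral. Summing over $\mathfrak o$ and applying Theorem 3.1 to $f$ gives the formula. ∎

## 5. A relative Weyl law

Let $G$ now be a split adjoint Chevalley group with Borel subgroup $B=TN$, Weyl group $W$, and closed dominant chamber $\mathfrak a^+\subset\mathfrak a=\mathrm{Lie}\,T(\mathbb R)$. As in [GH], take $K_\infty$ so that its Cartan involution inverts $T(\mathbb R)^+$. Normalize the metric, the Laplacian $\Delta$ and the measure on $G(\mathbb R)/K_\infty$ by the Killing form, and give $K_\infty$ and $K^\infty$ volume $1$. Then $\alpha(G)=(4\pi)^{-d/2}/\Gamma(1+d/2)$. Put
$$S(x,t)=\sum_{\lambda_i\le t^2}|\varphi_i(x)|^2,\qquad M(Y,r)=\prod_{\beta\in\Phi^+}\max(1,re^{\beta(Y)}),\qquad\sigma(Y)=\max_{\alpha\in\Pi}\alpha(Y^+).$$
Throughout, $p>\dim G+1$ is a prime. Theorem 1.2 rests on two propositions.

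**Proposition 5.1.** *For every $x\in[G]$ one has $S(x,t)\sim\alpha(G)t^d$.*

**Proposition 5.2.** *Let $C\subset G(\mathbb A)$ be compact. The following estimates hold uniformly for large $t$ and for $x=\exp(Y)c$ with $Y\in\mathfrak a^+$ and $c\in C$.*

1. *For every $A>0$, $\;S(x,t)\ll_A t^dM(Y,1/t)\,(1+e^{\sigma(Y)}/t)^{-A}$.*
2. *If $K^\infty\le K(p^2)$, there is an $R>1$ such that $S(x,Rt)\gg t^dM(Y,1/t)$ whenever $\sigma(Y)\le\log t$.*

### 5.1. Proof of Proposition 5.1

Let $e(x,t)$ be the spectral function of $\Delta$ on the complete manifold $[G]/K$, including the noncuspidal spectrum. Heat kernel asymptotics and Karamata's theorem give $e(x,t)\sim\alpha(G)t^d$.

Choose an even real function $F$ with $\widehat F\in C_c^\infty(\mathbb R)$ and $F\ge1$ on $[-1,1]$. Let $u_t(y)$ be the kernel of $F(\sqrt\Delta/t)$ at $(x,y)$, and let $u_t^\perp$ be its noncuspidal component. Then $\|u_t\|^2\ll t^d$ and
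$$0\le e(x,t)-S(x,t)\le\|u_t^\perp\|^2.$$
We show that the right side is $o(t^d)$, using the operator of Lindenstrauss and Venkatesh [LV].

Choose $n_0$ with $K(n_0)\le K^\infty$, and a prime $q\equiv1\bmod n_0$. Decompose $L^2([G])^K$ according to the spherical parameters $\xi=(\xi_\infty,\xi_q)$. These are unramified quasi-characters of $T(\mathbb R)$ and $T(\mathbb Q_q)$, each taken modulo $W$. With $\omega$ running over the fundamental coweights, put
$$a(\xi)=\prod_\omega\prod_{w,w'\in W}\big(1-\xi_\infty(w\omega(q))\,\xi_q(w'\omega(q))\big),\qquad b(\xi)=a(\xi)a(\xi^{-1}).$$
For unitary representations, $|\xi_v|$ is bounded and $\bar\xi_v^{-1}\in W\xi_v$. So on their parameters $b=|a|^2$, and $b$ is bounded by some $b_0$.

By Langlands' spectral decomposition [MW], the noncuspidal spectrum consists of constituents of representations induced from cuspidal representations of proper Levi subgroups. Compose the central character of such a cuspidal representation with a fundamental coweight $\omega$ that is central in the Levi subgroup. This gives an idele class character $\eta$ of conductor dividing $n_0$. Hence $\eta_\infty(q)\eta_q(q)=1$, and so $a=0$ on the noncuspidal spectrum. With $Q_j=(1-b/b_0)^j$ we obtain
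$$\|u_t^\perp\|^2\le\langle Q_ju_t,u_t\rangle.$$

Expand $Q_j(\xi)=\sum_\lambda\xi_\infty(\lambda(q))\,\widehat c_\lambda(\xi_q)$. This is a finite sum over cocharacters $\lambda$ of $T$, with $c_\lambda$ in the spherical Hecke algebra at $q$. The coefficient $\widehat c_0(\xi_q)$ is the mean of $Q_j(\cdot,\xi_q)$ over a compact torus. For fixed $\xi_q$, the function $a$ is a nonzero Laurent polynomial on this torus. So $\widehat c_0(\xi_q)$ decreases to $0$ as $j\to\infty$. By Dini's theorem, it is at most some $\varepsilon_j\to0$ on the compact set of unitary spherical parameters. The term $\lambda=0$ therefore contributes $O(\varepsilon_jt^d)$.

The remaining terms form the value at $(x,x)$ of the automorphic kernel of $\sum_{\lambda\ne0}k_{\lambda,t}\otimes c_\lambda$, where
$$k_{\lambda,t}(g)=\mathrm{const}\cdot\int_{\mathfrak a^*}F\Big(\tfrac{\sqrt{|\nu|^2+|\rho|^2}}t\Big)^2q^{i\nu(\lambda)}\,\Xi_\nu(g)\prod_{\beta\in\Phi^+}\nu_\beta\tanh(\pi\nu_\beta)\,d\nu .$$
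Here $\Xi_\nu$ is the spherical function, $\rho$ is half the sum of $\Phi^+$, and $\nu_\beta=\langle\nu,\beta\rangle/\langle\beta,\beta\rangle$. By the spherical Paley–Wiener theorem (see [LV, §3]), the supports are bounded independently of $t\ge1$. So a fixed finite set of $\gamma\in G(\mathbb Q)$ contributes. It suffices to show that $k_{\lambda,t}(g)=o(t^d)$ for fixed $g$ and $\lambda\ne0$.

Replace $\nu$ by $t\nu$. If $g\in K_\infty$, then $\Xi_{t\nu}(g)=1$, and the claim follows from the Riemann–Lebesgue lemma. If $g\notin K_\infty$, Harish-Chandra's formula writes $\Xi_{t\nu}(g)$ as an oscillatory integral over the connected real flag manifold. Its phase is real analytic. It is nonconstant for almost all $\nu$, since it takes the values of $\nu$ on the $W$-orbit of the Cartan projection of $g$. So $\Xi_{t\nu}(g)\to0$ for almost all $\nu$, and dominated convergence gives the claim.

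Letting $t\to\infty$ and then $j\to\infty$ completes the proof. ∎

### 5.2. Proof of Proposition 5.2

Let $B_r\subset G(\mathbb R)$ be the set of elements that move the base point of $G(\mathbb R)/K_\infty$ by at most $r$. For $\gamma\in N(\mathbb Q)$, write $\log\gamma=\sum\gamma_\beta X_\beta$ in a Chevalley basis.

**Lemma 5.3.** *Let $K'\le G(\mathbb A^\infty)$ be compact open, with pro-$p$ image in $G(\mathbb Q_p)$. For small $r$, uniformly in $x$ as in Proposition 5.2, the set*
$$\Gamma(x,r)=\{\gamma\in G(\mathbb Q):x^{-1}\gamma x\in B_rK'\}$$
*lies in $N(\mathbb Q)$ and has cardinality $\asymp M(Y,r)$. Its elements satisfy $\gamma_\beta\ll re^{\beta(Y)}$, and the $\gamma_\beta$ have bounded denominators.*

*Proof.* The matrix $\mathrm{Ad}\,\gamma$ has bounded denominators. Its characteristic polynomial is integral, with roots of modulus $e^{O(r)}$. There are finitely many such polynomials, so for small $r$ Kronecker's theorem shows that the roots are roots of unity. They have $p$-power order, because $\gamma$ lies in a pro-$p$ group. Since $p-1>\dim G$, they equal $1$.

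Thus $g=\exp(-Y)\gamma\exp(Y)\in c_\infty B_rc_\infty^{-1}$ is unipotent. A compact subgroup of $G(\mathbb R)$ has no nontrivial unipotent elements, so $g\to1$ uniformly as $r\to0$.

Consider an entry of $\mathrm{Ad}\,\gamma-1$ that does not strictly raise the eigenvalue of $\mathrm{ad}\,Y$. It is no larger than the corresponding entry of $\mathrm{Ad}\,g-1$. It has bounded denominator, so it vanishes for small $r$. Hence $\exp(-sY)\gamma\exp(sY)\to1$ as $s\to\infty$, and $\gamma\in N(\mathbb Q)$.

An element $g\in N(\mathbb R)$ near $1$ moves $c_\infty K_\infty$ by $\asymp|\log g|$. This gives $\gamma_\beta\ll re^{\beta(Y)}$. Conversely, $\gamma\in\Gamma(x,r)$ whenever the $\gamma_\beta$ are multiples of a suitable fixed integer and are bounded by a small multiple of $re^{\beta(Y)}$. Counting lattice points in these two boxes gives the cardinality. ∎

*Proof of Proposition 5.2(1).* Shrinking $K^\infty$ only enlarges the space of cusp forms, so assume $K^\infty\le K(p^2)$. We must bound $|\phi(x)|^2$ for a unit vector $\phi$ in the span of the $\varphi_i$ with $\lambda_i\le t^2$.

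Let $X_i$ be an orthonormal basis of $\mathrm{Lie}\,G(\mathbb R)$ adapted to the Cartan decomposition. Let $\nabla^j\phi$ be the vector of all right derivatives $X_{i_1}\cdots X_{i_j}\phi$. Its length is right $K$-invariant.

By Nelson's inequality [N, §6], $\|Du\|\ll\|(1-\sum X_i^2)^ju\|$ for smooth vectors $u$ of a unitary representation and $D$ of degree at most $2j$ in the enveloping algebra. On $K_\infty$-fixed vectors, $-\sum X_i^2$ acts as $\Delta$. Applying this to $D=(\nabla^j)^*\nabla^j$ gives $\|\nabla^j\phi\|\ll t^j$.

Now apply Sobolev's inequality at scale $1/t$ on the $d$-dimensional group $N(\mathbb R)\exp\mathfrak a$. Together with Lemma 5.3 it gives
$$|\nabla^j\phi(x)|^2\ll t^d\sum_{i\le d}t^{-2i}\int_{B_{1/t}}|\nabla^{i+j}\phi(xg)|^2dg\ll t^{d+2j}\,\#\Gamma(x,2/t)\ll t^{d+2j}M(Y,1/t).\tag{5.1}$$

Let $\alpha\in\Pi$, and let $N_\alpha$ be the unipotent radical of the corresponding maximal parabolic subgroup. The function $\psi(n)=\phi(nx)$ has mean zero on a compact quotient of $N_\alpha(\mathbb R)$ that is independent of $x$. So $\|\psi\|_\infty\ll\|\mathcal L^j\psi\|_\infty$, where $\mathcal L=\sum X_\beta^2$, summed over the roots in $N_\alpha$, is the Laplacian of this quotient. For these roots, $\mathrm{Ad}(x_\infty^{-1})X_\beta=O(e^{-\alpha(Y)})$. Therefore
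$$|\phi(x)|\ll e^{-2j\alpha(Y)}\sup_n|\nabla^{2j}\phi(nx)|,$$
with $n$ in a fixed compact subset of $N_\alpha(\mathbb R)$. Each $nx$ equals $\exp(Y)c'$ with $c'$ in a fixed compact set, so (5.1) applies to it. Hence
$$|\phi(x)|^2\ll(te^{-\alpha(Y)})^{4j}\,t^dM(Y,1/t)$$
for all $\alpha\in\Pi$ and $j\ge0$. This is the required bound. ∎

For the lower bound we use the affine generic characters of Gross and Reeder [GR, §9]. Let $\mathcal I$ be the preimage of $N(\mathbb F_p)$ in $G(\mathbb Z_p)$. It has a quotient that is a sum of copies of $\mathbb F_p$, one for each simple affine root. The gradients of these affine roots are the simple roots and the negatives of the highest roots of the simple factors. Let $\theta$ be a character of this quotient that is nontrivial on each summand, extended by zero to $G(\mathbb Q_p)$. It equals $1$ on $[N,N](\mathbb Q_p)\cap\mathcal I$ and on the congruence subgroup of level $p^2$.

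**Lemma 5.4** (Gross–Reeder). *If $P=M_PN_P$ is a proper standard parabolic subgroup, then $\int_{N_P(\mathbb Q_p)}\theta(gny)\,dn=0$ for all $g,y\in G(\mathbb Q_p)$.*

*Proof.* It suffices to show that $\theta$ is nontrivial on $y^{-1}N_Py\cap\mathcal I$. Since $G(\mathbb Q_p)=P(\mathbb Q_p)W\mathcal I$, we may take $y\in W$. Then $y^{-1}N_Py$ contains the root groups of all roots positive on some cocharacter $\lambda\neq0$. The gradients above span $\mathfrak a^*$ and satisfy a linear relation with all coefficients positive. So one of them is positive on $\lambda$. ∎

*Proof of Proposition 5.2(2).* We may assume $K^\infty=K(p^2)$. Write $x_p=bk$ with $b\in B(\mathbb Q_p)$ and $k\in G(\mathbb Z_p)$. Put $r=\varepsilon/t$, with $\varepsilon>0$ small and fixed. Choose a smooth bi-$K_\infty$-invariant function $f_\infty$ with $\mathbf 1_{B_{r/2}}\le f_\infty\le\mathbf 1_{B_r}$ and $\Delta^jf_\infty\ll r^{-2j}$. Let $f_p(g)=\theta(kgk^{-1})$, and take the characteristic function of the integral points at all other primes. With $f$ the product of these functions, put
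$$\phi(y)=\sum_{\gamma\in G(\mathbb Q)}f(x^{-1}\gamma y).$$
This function is smooth, compactly supported and $K$-invariant. It is cuspidal by Lemma 5.4.

Apply Lemma 5.3 with $K'$ the support of the finite part of $f$. Only finitely many such groups occur. Write $M=M(Y,1/t)$. If $\gamma\in\Gamma(x,r)$ and $\alpha\in\Pi$, then $\gamma_\alpha\ll re^{\alpha(Y)}\le\varepsilon$. For small $\varepsilon$ this forces $\gamma_\alpha=0$. Thus $\gamma$ and $b^{-1}\gamma b$ lie in $[N,N]$, and $f_p(x_p^{-1}\gamma x_p)=1$. So there is no cancellation at $y=x$, and
$$\phi(x)\ge\#\Gamma(x,r/2)\gg M.$$
Taking absolute values instead gives
$$\|\Delta^j\phi\|^2\ll r^{d-4j}\,\#\Gamma(x,2r)\ll t^{4j-d}M.$$

For $s\ge1$, let $\phi_s$ be the component of $\phi$ with $st<\sqrt{\lambda_i}\le2st$. By Cauchy–Schwarz, part (1), and the last bound with $j=d$,
$$|\phi_s(x)|^2\le S(x,2st)\|\phi_s\|^2\ll(st)^dM\cdot s^{-4d}t^{-d}M=s^{-3d}M^2.$$
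Sum over $s=R,2R,4R,\dots$. For a large constant $R$, the components with $\sqrt{\lambda_i}>Rt$ contribute at most $\phi(x)/2$ at $x$. The remaining component is therefore $\gg M$ at $x$, and its squared norm is $\ll t^{-d}M$. By Cauchy–Schwarz, $S(x,Rt)\gg t^dM$. ∎

### 5.3. Proof of Theorem 1.2

Take a Siegel set for $L$, multiplied by a compact subset of $U(\mathbb A)$ that covers $U(\mathbb Q)\backslash U(\mathbb A)$. It maps properly onto $[H_0]$ with fibers of bounded size. Since $U$ commutes with $L$, its points have the form $h=\exp(Y)c$, with $Y\in\mathfrak a_L^+$ and $c$ in a fixed compact set. Its measure is $e^{-2\rho_L(Y)}dY$ times a fixed finite measure in the other coordinates.

Finitely many elements of $G(\mathbb Q)$ suffice to conjugate every such $Y$ to $Y^+$. So Proposition 5.2 applies to $h$, with $Y^+$ in place of $Y$. Put $\ell=\log t$, and observe that
$$e^{-2\rho_L(Y)}M(Y^+,1/t)=e^{\ell E(Y/\ell)}.$$
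With $E_A(y)=E(y)-A\max(\sigma(y)-1,0)$, Proposition 5.2 gives
$$e^{-2\rho_L(Y)}S(h,t)\ll t^de^{\ell E_A(Y/\ell)}\qquad(Y\in\mathfrak a_L^+),\tag{5.2}$$
and, when $K^\infty\le K(p^2)$,
$$e^{-2\rho_L(Y)}S(h,Rt)\gg t^de^{\ell E(Y/\ell)}\qquad(Y\in\ell\mathcal Q).\tag{5.3}$$

The functions $E$ and $E_A$ are continuous and piecewise affine, and $\sigma(y)\asymp|y|$. The set $\mathcal Q$ is a finite union of polytopes of full dimension. Since $E$ is Lipschitz, for large $A$ we have
$$E_A(y)\le E(y/\sigma(y))-(\sigma(y)-1)\qquad(\sigma(y)\ge1).$$
So $E_A$ tends to $-\infty$ at least linearly, and it has the same maximum and the same maximizing set as $E|_{\mathcal Q}$.

On a polyhedron, an affine function falls below its maximum by an amount comparable to the distance from the maximizing face. Therefore
$$\int_{\mathfrak a_L^+}e^{\ell E_A(Y/\ell)}dY\asymp\int_{\ell\mathcal Q}e^{\ell E(Y/\ell)}dY\asymp t^\kappa\ell^m.$$
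Integrating (5.2) and (5.3) now gives the asserted upper bound and order of magnitude for $\mathcal N$.

Suppose that $E<0$ on $\mathcal Q\smallsetminus\{0\}$. Then $E_A(y)\le-c_1|y|$ on all of $\mathfrak a_L^+$, for some $c_1>0$. So the right side of (5.2) is at most $t^de^{-c_1|Y|}$. Proposition 5.1 and dominated convergence give (1.1).

Finally, suppose that $E(y_0)\ge0$ for some nonzero $y_0\in\mathcal Q$, and that $K^\infty\le K(p^2)$. The set of $Y\in\ell\mathcal Q$ within distance $1$ of $\ell y_0$ has measure $\gg1$, and $\ell E(Y/\ell)$ is bounded below on it. The corresponding part of $[H_0]$ leaves every compact set as $t\to\infty$. By (5.3), it contributes at least $c_2X^{d/2}$ to $\mathcal N(X)$, where $X=(Rt)^2$ and $c_2>0$ is fixed.

On any fixed compact set $\Omega_0\subset[H_0]$, Proposition 5.1 and Fatou's lemma apply. Hence
$$\liminf_{X\to\infty}X^{-d/2}\mathcal N(X)\ge\alpha(G)\,\mathrm{meas}(\Omega_0)+c_2.$$
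Letting $\Omega_0$ exhaust $[H_0]$ completes the proof. ∎

## References

[B] A. Borel, *Some finiteness properties of adele groups over number fields*, Publ. Math. IHÉS 16 (1963).

[BHM] A. Białynicki-Birula, G. Hochschild and G. D. Mostow, *Extensions of representations of algebraic linear groups*, Amer. J. Math. 85 (1963).

[BHMa] V. Blomer, G. Harcos and P. Maga, *Analytic properties of spherical cusp forms on GL(n)*, arXiv:1712.05065.

[BP] R. Beuzart-Plessis, *Comparison of local relative characters and the Ichino–Ikeda conjecture for unitary groups*, J. Inst. Math. Jussieu 20 (2021).

[BT] F. Brumley and N. Templier, *Large values of cusp forms on $\mathrm{GL}_n$*, arXiv:1411.4317.

[CL] P.-H. Chaudouard and H. Li, *Une formule des traces pour les espaces symétriques. Le cas de Guo–Jacquet*, arXiv:2602.06617.

[DK] B. Doran and F. Kirwan, *Towards non-reductive geometric invariant theory*, Pure Appl. Math. Q. 3 (2007).

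[GH] J. R. Getz and H. Hahn, *A general simple relative trace formula*, Pacific J. Math. 277 (2015). Numbering follows arXiv:1406.5912.

[GR] B. Gross and M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. 154 (2010).

[JZ] H. Jacquet and D. Zagier, *Eisenstein series and the Selberg trace formula. II*, Trans. Amer. Math. Soc. 300 (1987).

[KM] D. Kleinbock and G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998).

[LV] E. Lindenstrauss and A. Venkatesh, *Existence and Weyl's law for spherical cusp forms*, Geom. Funct. Anal. 17 (2007).

[MW] C. Mœglin and J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge University Press, 1995.

[N] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959).

[S] Y. Sakellaridis, *The Schwartz space of a smooth semi-algebraic stack*, Selecta Math. 22 (2016).

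[SW] N. Shah and B. Weiss, *On actions of epimorphic subgroups on homogeneous spaces*, Ergodic Theory Dynam. Systems 20 (2000).

[W] B. Weiss, *Finite dimensional representations and subgroup actions on homogeneous spaces*, Israel J. Math. 106 (1998).

[Zh] R. Zhang, *Translates of homogeneous measures associated with observable subgroups on some homogeneous spaces*, arXiv:1909.02666.

[Zy] M. Zydor, *Periods of automorphic forms over reductive subgroups*, arXiv:1903.01697.
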